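\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf Four Limit Cycles of Prescribed Size in\\[1ex]
Near-Integrable Quadratic Polynomial Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Quadratic systems with four limit cycles have been known since 1979, and near-integrable ones since 2012. Examples in which all four cycles are large enough to be seen have been found by computer, and the simulation of the near-integrable example of Yu and Zeng converges very slowly. In this paper, we first reduce the problem, near a nilpotent singularity, to intersecting a curve with a straight line. We then prove that a quadratic system can have exactly four limit cycles with all multipliers arbitrarily far from $1$. Finally, given any three points on the ray from one center away from the other, we construct near-integrable systems with exactly four limit cycles in the whole plane, all hyperbolic, three of which pass through these points. A family with explicit coefficients is included. The proofs use no computer.

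\medskip
\noindent{\it Keywords}: Hilbert's 16th problem, quadratic near-integrable system, limit cycle, Melnikov function, nilpotent singularity

\smallskip
\noindent{\it MSC}: 34C07; 34C23

\section{Introduction}

The second part of Hilbert's 16th problem asks for the number and the positions of the limit cycles of planar polynomial systems of degree $n$. Even for $n=2$ the maximal number is unknown. Bautin~\cite{Ba} obtained three small limit cycles around a focus. Shi~\cite{Sh}, and Chen and Wang~\cite{CW}, obtained four, three around one focus and one around another.

In the weak version of the problem, one perturbs an integrable system and counts the zeros of a Melnikov function. Yu and Han~\cite{YH} showed in this way that four limit cycles occur in the system
\begin{equation}\label{YH}
\begin{aligned}
\dot X&=Y(1+a_1X)+\varepsilon a_{10}X,\\
\dot Y&=-X+X^2+a_4Y^2+\varepsilon(b_{01}Y+b_{11}XY).
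\end{aligned}
\end{equation}
For $\varepsilon=0$ and $a_1<-1$, it is reversible and has centers at $(0,0)$ and $(1,0)$. The zeros of its Melnikov function have been counted for some special ratios $a_4/a_1$, where the integrals are elliptic~\cite{DLZ,Li}. The cycles born at the unbounded boundaries of the two period annuli were studied in~\cite{MV}.

In the constructions of \cite{Sh,CW,YH}, at least two cycles come from a Hopf bifurcation and are small. Four cycles of normal size were exhibited with the aid of computers by Cherkas {\it et al.}~\cite{CAL} and by Kuznetsov {\it et al.}~\cite{KKL}. Galias and Tucker~\cite{GT} proved by interval arithmetic that Shi's system has exactly four. Yu and Zeng~\cite{YZ} simulated four cycles in one concrete system of the form \eqref{YH}. The three nested cycles have predicted amplitudes near $0.03$, $0.08$ and $0.14$, and some of the runs took over $100$ hours.

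These examples do not tell which sizes are possible, or whether slow convergence is unavoidable. Our main result shows that the sizes of the three nested cycles are completely free, and it counts the cycles in the whole plane.

\begin{theorem}\label{T1}
Let $0<p_1<p_2<p_3$. There are $a_*,\varepsilon_0>0$ and compact sets $\mathcal K\subset(\frac13,\frac12)\times(0,\infty)^2$ and $I\subset(4,\infty)$ with the following property. For every $a_1\le-a_*$ and every $\varepsilon\in(0,\varepsilon_0]$ there is $(c,b_1,m_1)\in\mathcal K$ such that system \eqref{YH} with
\begin{equation}\label{par}
a_4=ca_1,\qquad a_{10}=-m_1|a_1|^{1-\frac1{2c}},\qquad b_{01}=b_1,\qquad b_{11}=-|a_1|^{\frac12}
\end{equation}
has exactly four limit cycles, all hyperbolic. Three surround the origin and pass through $(-p_1,0)$, $(-p_2,0)$, $(-p_3,0)$. They are stable, unstable and stable, respectively. The fourth is unstable, surrounds the other focus, and meets $I\times\{0\}$.
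\end{theorem}

Here is an instance with explicit coefficients.

\begin{theorem}\label{T2}
There are $\ell_0,\varepsilon_0>0$ such that, for all $\ell\ge\ell_0$ and $0<\varepsilon\le\varepsilon_0$, the system
\[
\dot X=Y(1-\ell^4X)-\frac{3\varepsilon}{32\,\ell}\,X,\qquad
\dot Y=-X+X^2-\frac25\,\ell^4Y^2+\varepsilon\Big(\frac{Y}{25}-\ell^2XY\Big)
\]
has exactly four limit cycles, all hyperbolic. They cross the $X$-axis in the intervals $(-\frac1{16},-\frac1{256})$, $(-1,-\frac1{16})$, $(-3,-1)$ and $(16,20)$, respectively.
\end{theorem}

The multiplier of a cycle is the derivative of its return map, and it measures the speed of convergence per turn. If the perturbation is not required to be small, all four multipliers can be made extreme at once.

\begin{theorem}\label{T3}
For every $N>1$ there is a system \eqref{YH}, with $\varepsilon=1$, that has exactly four limit cycles, two with multipliers less than $1/N$ and two with multipliers greater than $N$.
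\end{theorem}

All four cycles will bifurcate from homoclinic loops of one nilpotent point. The idea that the passage near such a point is almost affine, so that the cycles are governed by the nonlinearity of the outer transition, comes from the finiteness theorems of Zhu and Rousseau~\cite{ZR,RZ} for pp-graphics. We prove directly the version we need. Our contribution is the global study of the outer transition and the exact count that follows from it.

Apart from elementary theory, we use the following published facts.
\begin{itemize}
\item[(Q)] A limit cycle of a quadratic system encloses exactly one singular point, which is a focus, and there are at most two such foci~\cite{Co}. If two foci are surrounded by limit cycles, then one of them is surrounded by exactly one (Zhang~\cite{Zh}; see Zegeling~\cite{Ze} for a completed proof).
\end{itemize}

The next section derives the limiting displacement function. In Section 3 we prove Theorem~\ref{T3}. In Section 4 we turn to near-integrable systems and prove Theorems~\ref{T1} and~\ref{T2}.

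\section{The displacement function of system \eqref{YH}}

Let $a_1<0$ and put
\[
\eta=-\frac1{a_1},\qquad c=\frac{a_4}{a_1},\qquad \sigma=\frac1{2c},\qquad \delta=1-2c .
\]
Unless stated otherwise, $\frac13<c<\frac12$, so that $1<\sigma<\frac32$. With $X=\eta-x$, $Y=-\sqrt\eta\,y$ and the new time $t/\sqrt\eta$, system \eqref{YH} becomes
\begin{equation}\label{S}
\dot x=xy-\lambda\xi,\qquad
\dot y=cy^2+(\alpha\xi+b\sqrt\eta\,)y-\xi(1+\xi),
\end{equation}
where $\xi=x-\eta$, $\lambda=m\eta^{\sigma-1/2}$, and
\[
\theta=(\alpha,b,m)=\varepsilon\big(-b_{11}\eta^{1/2},\ b_{01},\ -a_{10}\eta^{1-\sigma}\big).
\]
The point $(X,Y)=(-p,0)$ becomes $(\eta+p,0)$. We always assume $|\alpha|<2\sqrt{1-c}$ and $|b|<2\sqrt c$.

System \eqref{S} is invariant under $(y,t,\theta)\mapsto(-y,-t,-\theta)$. On $x=0$ we have $\dot x=\lambda\eta$, so no periodic orbit meets this line when $m,\eta>0$. A direct calculation gives
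\begin{equation}\label{rot}
\begin{aligned}
y\dot\xi-\xi\dot y&=x\,\Theta_1+\Theta_2,\qquad \Theta_1=\xi^2-\alpha\xi y+(1-c)y^2,\\
\Theta_2&=(1-\eta)\xi^2-(b\sqrt\eta+\lambda-\alpha\eta)\xi y+c\eta y^2 .
\end{aligned}
\end{equation}
For small $\eta>0$ both forms are positive definite, so orbits in $x>0$ turn monotonically around $O=(\eta,0)$. A periodic orbit in $x>0$ therefore crosses the $x$-axis exactly once on each side of $O$. The integral of $(y\,d\xi-\xi\,dy)/\Theta_i$ over one turn is $2\pi/\sqrt{\det\Theta_i}$. Hence every such orbit satisfies
\begin{equation}\label{per}
\oint x\,dt\le C,\qquad \oint dt\le C\eta^{-1/2},
\end{equation}
with $C$ locally uniform in the parameters. Finally, for $x>0$, the vector field multiplied by $x^{-2c-1}$ has divergence $x^{-2c-1}f$, where
\begin{equation}\label{f}
f=\alpha\xi+b\sqrt\eta+2c\lambda-(2c+1)\lambda\eta/x .
\end{equation}
In particular, the multiplier of a periodic orbit in $x>0$ is $\exp\oint f\,dt$.

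\medskip
At $\eta=0$, system \eqref{S} is $\dot x=xy$, $\dot y=cy^2+\alpha xy-x-x^2$, with a nilpotent point at the origin. For $x\neq0$ put
\[
q=\frac{\sgn(x)|x|^{1-c}}{1-c},\quad w=\frac{y}{|x|^{c}},\quad
V=\sgn(x)|x|^\delta\Big(\frac1\delta+\frac{x}{1+\delta}\Big),\quad H=\frac{w^2}2+V.
\]
Note that $V'(x)=|x|^{-2c}(1+x)$. In the time $d\tau=x\,dt$, the system is the oscillator
\begin{equation}\label{osc}
\frac{dq}{d\tau}=w,\qquad \frac{dw}{d\tau}=\alpha w-\frac{dV}{dq},\qquad\text{with}\qquad \frac{dH}{d\tau}=\alpha w^2 .
\end{equation}
Let $p>0$ or $p<-1$. We call $(p,\alpha,c)$ {\it regular} if the forward orbit of $(p,0)$ stays in $y<0$, tends to the origin, and $H$ has a positive limit $E(p,\alpha)$ along it. In that case let $\tau(p,\alpha)=\int_0^\infty x\,dt$ and
\[
\phi(p,\alpha)=\sgn(p)\,E(p,\alpha)^{-\sigma}=\lim_{t\to\infty}\frac{x}{(y^2/2)^{\sigma}} .
\]
For $\alpha=0$ the function $H$ is a first integral. Thus every $p<p_*:=-(1+\delta)/\delta$ is regular when $\alpha=0$, and $E(p,0)=V(p)$. For $p>0$ or $p<p_*$, define
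\[
J(p)=\Big|\int_0^p|x|^{-c}\sqrt{2(V(p)-V(x))}\,dx\Big| .
\]

\begin{lemma}\label{L1}
{\rm(i)} Every $p>0$ is regular, $\tau\le\pi(1-c-\alpha^2/4)^{-1/2}$, and $|\log(H/V(p))|\le2|\alpha|\tau$ along the orbit.

{\rm(ii)} The regular set is open. On it,
\[
\partial_pE=V'(p)\,e^{\alpha\tau},\qquad \partial_\alpha E\big|_{\alpha=0}=\sgn(p)J(p).
\]
In particular, $\partial_p\phi<0$.
\end{lemma}

\begin{proof}
(i) The orbit stays in the quadrant $x>0$, $y<0$, because $x=0$ is invariant and $\dot y<0$ on the positive $x$-axis. Since $\Theta_2=x^2$ at $\eta=0$, the bound on $\tau$ follows from \eqref{rot}. Since $V>0$, we have $|dH/d\tau|\le2|\alpha|H$. So the orbit is bounded and $H$ has a positive limit. The function $x(t)$ is decreasing and integrable, so it tends to $0$, and so does $y=wx^c$.

(ii) Near its end, a regular orbit solves $dH/dq=\alpha w=-\alpha\sqrt{2(H-V)}$. This equation is continuous in $(q,c)$ and smooth in $(H,\alpha)$ up to $q=0$, which gives openness and smooth dependence on $(p,\alpha)$. System \eqref{osc} has divergence $\alpha$. Its flux form equals $dV$ on $w=0$ and $dH$ on the lines $q={\rm const}$. Liouville's formula now gives $\partial_pE$. The second formula follows from $E-V(p)=\alpha\int w\,dq$.
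\end{proof}

We next describe the passage near the origin for $\eta>0$. Put
\[
\rho(v)=\frac{bv^2}{(cv^2+1)(cv^2+bv+1)},\qquad
\kappa(v)=\frac{\sigma^{-\sigma}}{(cv^2+1)^\sigma(cv^2+bv+1)},
\]
\[
a(b)=\int_{-\infty}^0\rho\,dv,\qquad
k(b)=\int_{-\infty}^0\kappa(v)\,e^{-\int_v^0\rho}\,dv>0 .
\]

\begin{proposition}\label{P2}
Let $(p,\theta,c)$ range over a compact set on which $(p,\alpha,c)$ is regular. For small $\eta>0$, the forward orbit of \eqref{S} from $(\eta+p,0)$ runs in $y<0$ and returns to the $x$-axis at a point $x=(\sigma\eta)^\sigma F(p,\theta)$. As $\eta\to0$,
\begin{equation}\label{F0}
F(p,\theta)\longrightarrow F_0(p,\theta)=e^{-a(b)}\phi(p,\alpha)+k(b)\,m
\end{equation}
uniformly, together with all derivatives in $(p,\theta)$.

This half-orbit ends with an arc $x=U(y)\big(\sigma(cy^2+\eta)\big)^\sigma$, $-y_1\le y\le0$, where $y_1>0$ is independent of $\eta$. If $p>0$, then $x$ is bounded below by a positive constant before this arc, and on the arc
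\begin{equation}\label{Ub}
\phi/C_0-C_0|m|\le U\le C_0(\phi+|m|).
\end{equation}
The constant $C_0$ depends only on the range of $(c,b)$.
\end{proposition}

\begin{proof}
It suffices to work near one parameter value. We let $p$ and $\theta$ be complex, keeping $c$, $\eta$, $y$ real. Then uniform convergence implies convergence of the derivatives.

Put $R=cy^2+\eta$, $S=R+b\sqrt\eta\,y$ and $x=U(\sigma R)^\sigma$. Since $|b|<2\sqrt c$, the ratio $|S|/R$ lies between two positive constants. For $|U|\le M$ and small $R$,
\begin{equation}\label{ydot}
\dot y=S+\alpha\xi y-x-\xi^2=S+O(R^\sigma).
\end{equation}
So $y$ can be taken as the independent variable, and $1/\dot y=1/S+O(R^{\sigma-2})$. Using $\eta\le R$ and $y=O(R^{1/2})$, we obtain
\begin{align*}
\frac{dU}{dy}&=\Big(\frac{y-\lambda}{\dot y}-\frac yR\Big)U+\frac{\lambda\eta}{(\sigma R)^\sigma\dot y}\\
&=-\frac{b\sqrt\eta\,y^2}{RS}\,U+\frac{m\eta^{\sigma+1/2}}{(\sigma R)^\sigma S}+O(R^{\sigma-3/2}).
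\end{align*}
The remainder is $O(|y|^{2\sigma-3})$, which is integrable because $\sigma>1$. If we drop it and set $y=\sqrt\eta\,v$, we get the linear equation
\begin{equation}\label{lin}
dU/dv=-\rho(v)U+m\kappa(v),
\end{equation}
whose coefficients are integrable on $(-\infty,0]$. For $\eta=0$, only the remainder is present.

Choose $M$ larger by $1$ than a bound for the solutions of \eqref{lin} whose initial values have modulus at most $|\phi|+1$. By Gronwall's inequality, for small $y_1$ and $\eta$, the true solutions with such initial values at $y=-y_1$ stay in $|U|\le M$ on $[-y_1,0]$. Moreover, on each interval $[-y_2,0]$ with $y_2\le y_1$, they are within $Cy_2^{2\sigma-2}$ of the solution of \eqref{lin} that has the same value at $-y_2$. The constant $C$ is independent of $\eta$ and $y_2$. For $\eta=0$, the same estimate shows that $U(-y_2)$ is within $Cy_2^{2\sigma-2}$ of its limit $\phi$.

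Fix $y_1$ so small that the regular orbit crosses $y=-y_1$ upwards with $U$ close to $\phi$. The passage from $(\eta+p,0)$ to this crossing takes finite time and is transversal at both ends. So it is holomorphic in $(p,\theta)$ and continuous in $(c,\eta)$ up to $\eta=0$. Hence, for each fixed $y_2$, the value $U(-y_2)$ converges as $\eta\to0$ to its value at $\eta=0$. At the same time $-y_2/\sqrt\eta\to-\infty$. Solving \eqref{lin} gives
\[
\limsup_{\eta\to0}\ \sup|U(0)-F_0|\le C'y_2^{2\sigma-2}.
\]
Letting $y_2\to0$ proves \eqref{F0}.

Bounds of the form \eqref{Ub} hold for \eqref{lin}, with $U(-y_1)$ in place of $\phi$. They carry over to $U$ once $y_1$ is so small that the errors are small fractions of $\phi$.
\end{proof}

By symmetry, the backward half-orbit from $(\eta+p,0)$ ends at $x=(\sigma\eta)^\sigma F(p,-\theta)$. The zeros of
\[
D(p)=F(p,\theta)-F(p,-\theta)
\]
thus correspond to periodic orbits, with multipliers $F_p(p,\theta)/F_p(p,-\theta)$. Since $F_p<0$, a zero gives a hyperbolic stable cycle if $D'>0$, and a hyperbolic unstable one if $D'<0$. As $\eta\to0$,
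\begin{equation}\label{D0}
D\longrightarrow e^{-a(-b)}\big[A\,\phi(p,\alpha)+B-\phi(p,-\alpha)\big],
\end{equation}
where $B=e^{a(-b)}\big(k(b)+k(-b)\big)m$ and
\[
A=\exp\Big(-\int_{-\infty}^{\infty}\rho\,dv\Big)=\exp\Big(-\frac{\pi b}{c\sqrt{4c-b^2}}\Big).
\]
Every pair $A\in(0,1)$, $B>0$ arises from some $b,m>0$. So the cycles of both nests are found by intersecting the curve $p\mapsto(\phi(p,-\alpha),\phi(p,\alpha))$ with a line.

The next lemma excludes small cycles, which Proposition~\ref{P2} does not cover.

\begin{lemma}\label{L3}
Let $(\theta,c)$ vary in a compact set, and consider those values with $\alpha,b,m>0$ for which $\alpha/b$ and $m/b$ are below a fixed bound. There is $p_->0$ such that, for small $\eta$, no periodic orbit passes through a point $(\eta+p,0)$ with $0<p\le p_-$.
\end{lemma}

\begin{proof}
For small $\eta$ and $x>0$, formula \eqref{f} gives $f>\frac12b\sqrt\eta-2\lambda\eta/x$. So $f>0$ in the half-plane $x\ge4(m/b)\eta^\sigma$. By Lemma~\ref{L1}(i), $\phi(p,\pm\alpha)\to\infty$ as $p\to0^+$. By \eqref{Ub}, we can therefore fix $p_-$ so that both half-orbits from $(\eta+p_-,0)$ lie in this half-plane. A periodic orbit with $0<p\le p_-$ crosses the axis only twice, so it lies in the region bounded by these half-orbits and a segment of the axis. This contradicts Dulac's criterion.
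\end{proof}

\section{Four strongly hyperbolic limit cycles}

In this section, we fix $\alpha\in(0,\sqrt2)$ and let $\delta\to0$. Put
\[
K=\exp\frac{2\pi\alpha}{\sqrt{2-\alpha^2}},\qquad u=\delta^{-\sigma}\phi(p,-\alpha),\qquad T_\delta(u)=\delta^{-\sigma}\phi(p,\alpha).
\]
By Lemma~\ref{L1}, the values $p>0$ give an increasing function $T_\delta$ on $(0,\infty)$. It satisfies $0<T_\delta(u)<u$, because $E(p,\alpha)>V(p)>E(p,-\alpha)$. For either sign of $p$,
\begin{equation}\label{Tp}
T_\delta'(u)=|T_\delta(u)/u|^{1+2c}\,e^{\alpha\bar\tau},\qquad \bar\tau=\tau(p,\alpha)+\tau(p,-\alpha).
\end{equation}

\begin{lemma}\label{L4}
Let
\[
T(u)=\begin{cases}
u,&u\ge1,\\
u/(K-(K-1)u),&0<u\le1,\\
Ku/(1+(K-1)u),&-1/(K-1)<u<0 .
\end{cases}
\]
On each compact subset of this domain that avoids $u=1$, the function $T_\delta$ is defined for small $\delta$ and tends to $T$ in $C^1$.
\end{lemma}

\begin{proof}
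First let $p>0$, and let $r=\delta V(p)$ range over a compact subset of $(0,1)$. Then $p\le r^{1/\delta}$. On both half-orbits, $|w|=O(\delta^{-1/2})$ by Lemma~\ref{L1}(i), while $dV/dq\ge p^{-c}$. Hence $|dw/d\tau|\ge\frac12p^{-c}$ and $\bar\tau=O(p^c\delta^{-1/2})\to0$. It follows that $u\to1/r$, $T_\delta\to1/r$ and $T_\delta'\to1$.

Next put $\tilde q=\sqrt\delta\,q$ and $\tilde w=\sqrt\delta\,w$. Let the initial value $s$ of $\tilde q$ range over a compact subset of $\mathbb R\setminus\{0\}$. We have
\[
\delta H=\frac{\tilde w^2}2+\frac{1-c}2\,\tilde q^2+\sgn(s)\chi,\qquad
\chi=|x|^\delta=\Big(\frac{(1-c)|\tilde q|}{\sqrt\delta}\Big)^{\delta/(1-c)} .
\]
On compact subsets of $\tilde q\ne0$, the function $\chi$ tends to $1$ in $C^2$. So there the two half-orbits converge to solutions of $\tilde q''\mp\alpha\tilde q'+\tilde q/2=0$ that start at rest from $s$.

Let $K_\pm$ be the kinetic energies with which these solutions reach $\tilde q=0$. They are positive multiples of $s^2$. After reflecting one of the two solutions, they form a half-turn of the oscillator with parameter $\alpha$. The half-turn lasts $2\pi/\sqrt{2-\alpha^2}$, and it is traversed backwards in $\tau$ if $s<0$. Therefore
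\[
K_+=K^{\sgn s}K_- .
\]
If $s<0$, we restrict $s$ so that $K_+>1$.

It remains to cross a thin strip $|\tilde q|\le\nu$. There $d(\delta H)/d\tilde q=\pm\alpha\tilde w$ and $\delta V$ is bounded, so $\delta H$ changes by $O(\nu)$. If $s>0$, then $V$ is increasing, and so $\tilde w^2/2\ge K_\pm-O(\nu)$. If $s<0$, then $V\le0$ in the strip, and so $\tilde w^2/2\ge K_\pm-1-O(\nu)$. In both cases the orbit is regular and crosses the strip in $\tau$-time $O(\nu)$. Letting $\delta\to0$ and then $\nu\to0$, we find
\[
\delta E(p,\pm\alpha)\to K_\pm+\sgn s,\qquad e^{\alpha\bar\tau}\to K^{\sgn s}.
\]
Since $\sigma\to1$, in the limit $1/T-1=K^{\sgn s}(1/u-1)$, which is the stated formula. Formula \eqref{Tp} gives the convergence of the derivatives. All these limits are locally uniform in $r$ or $s$, and $u$ is monotone in $p$. So they are locally uniform in $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
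Take $n=16N$. Choose $\alpha$ so that $K=n^2$, and put
\[
A=\frac1n,\qquad \hat B=1-\frac1{2n},\qquad \gamma(u)=AT(u)+\hat B-u .
\]
The function $\gamma$ has four zeros, all simple.
\begin{itemize}
\item On $[1,\infty)$ the only zero is $u_1=\hat B/(1-A)>1$. There $AT'=1/n$.
\item On $(0,1]$, $\gamma$ is strictly convex, with $\gamma(0^+)>0$ and $\gamma(1)>0$. At $u_0=1-\frac1{4n}$ we have $T(u_0)<\frac14$, so $\gamma(u_0)<0$. This gives two zeros $u_3<u_0<u_2$. At $u_2$ we have $T=n(u_2-\hat B)>\frac14$, and hence $AT'=n(T/u_2)^2>n/16$. The derivatives of a M\"obius map at its two fixed points are reciprocal, so $AT'(u_3)<16/n$.
\item For $u<0$ we have $AT'>n$, and $\gamma$ increases from $-\infty$ to $\hat B$. This gives one zero $u_4$.
\end{itemize}

Now let $\gamma_\delta=AT_\delta+\hat B-u$. Since $0<T_\delta(u)<u$, its positive zeros lie in $[\hat B,u_1]$. For small $\delta$ it has no zero near $u=1$, because $T_\delta$ is monotone and $\gamma(1)>0$. By Lemma~\ref{L4}, it has exactly three positive zeros, and a zero near $u_4$. At these zeros, $AT_\delta'$ is less than $1/N$ twice and greater than $N$ twice.

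Fix such a $\delta$, and choose $b,m>0$ that give this $A$ and $B=\delta^\sigma\hat B$. Then the bracket in \eqref{D0} equals $\delta^\sigma\gamma_\delta(u)$. Take $p_-$ from Lemma~\ref{L3}, smaller than the three positive zeros. Take $p_+$ larger than these zeros and so large that $F_0(p_+,-\theta)<0$. This is possible because $\phi\to0$ as $p\to\infty$ and $m>0$.

For small $\eta$, Proposition~\ref{P2} gives exactly three periodic orbits with $p\in[p_-,p_+]$, and one in $x<0$. Their multipliers tend to the four values of $AT_\delta'$. The backward orbit of $(\eta+p_+,0)$ reaches $x<0$, so no periodic orbit in $x>0$ encloses this point. Hence $x>0$ contains exactly three periodic orbits. By (Q), the cycle in $x<0$ is the only other limit cycle.
\end{proof}

\section{Four limit cycles of prescribed size in the near-integrable system \eqref{YH}}

Finally, we take the parameters \eqref{par}, that is, $\theta=\varepsilon(1,b_1,m_1)$. The function $D$ vanishes at $\varepsilon=0$. By Proposition~\ref{P2}, the quotient $\Delta=D/\varepsilon$ and its derivatives in $(p,b_1,m_1)$ extend continuously to $\varepsilon=0$ and to $\eta=0$, jointly in all variables, for $p>0$ or $p<p_*$. We have $a'(0)=\pi/(4c^{3/2})$. Hence Lemma~\ref{L1} and \eqref{F0} give
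\begin{equation}\label{g}
\Delta\big|_{\varepsilon=\eta=0}=-\frac{2\sigma}{Z}\,g,\qquad g=G+\sgn(p)\,\beta-\mu Z,
\end{equation}
where
\[
h=V(p),\qquad G=\frac Jh,\qquad Z=h^\sigma,\qquad \beta=\frac{\pi b_1}{2\sqrt c},\qquad \mu=\frac{k(0)\,m_1}{\sigma}.
\]
On each of the intervals $p>0$ and $p<p_*$, the variable $Z$ runs monotonically over $(0,\infty)$. We regard $G$ as a function of $Z$ on each of them.

\begin{lemma}\label{L5}
Let $\frac13\le c<\frac12$.
\begin{itemize}
\item[{\rm(i)}] For $p<p_*$, we have $G_Z<0$, and $G\to\infty$ as $Z\to0$.
\item[{\rm(ii)}] For $p>0$, we have $G_Z>0$, and $G\to0$ as $Z\to0$.
\item[{\rm(iii)}] For $p>0$ and $c=\frac13$, we have $G_{ZZ}<0$. For $p>0$ and $c>\frac13$, the function $G_{ZZ}$ is positive for small $Z$ and has at most one zero, counted with multiplicity.
\item[{\rm(iv)}] On any given compact interval of positive $p$, we have $G_{ZZ}>0$ when $c$ is close enough to $\frac12$.
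\end{itemize}
\end{lemma}

\begin{proof}
Primes on $J$ denote derivatives in $h$. Put
\[
e_0(s)=\frac{1-s^\delta}{\delta},\qquad e_1(s)=\frac{1-s^{1+\delta}}{1+\delta},\qquad \omega=\frac{e_1}{e_0}\in(0,1).
\]
Differentiating $J$ and substituting $x=ps$ gives, for both signs of $p$,
\begin{equation}\label{J1}
J'=\int_0^1s^{-c}\,\big(2e_1+2e_0/p\big)^{-1/2}ds .
\end{equation}
For $p<p_*$, this decreases as $|p|$ grows. So $J$ is concave in $h$, with $J(0^+)>0$. Hence $hJ'-J<0$, which proves (i).

Let $p>0$. Since $dh/dp=p^{-2c}(1+p)$, formula \eqref{J1} gives
\begin{equation}\label{J2}
J''=\frac{p^{2c-1/2}}{1+p}\,\Lambda(p),\qquad
\Lambda(p)=2^{-3/2}\int_0^1s^{-c}e_0^{-1/2}(1+p\omega)^{-3/2}ds .
\end{equation}
Thus $J''>0$. Also $J(0^+)=0$ and $J'=O(p^{1/2})$ as $p\to0$. This proves (ii).

We have $G_Z=(hJ'-J)/(\sigma h^{1+\sigma})$. So $G_{ZZ}$ is a positive multiple of
\[
W=h^2J''-(1+\sigma)(hJ'-J).
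\]
This function satisfies
\[
W(0^+)=0,\qquad \frac{dW}{dh}=h^{1+\sigma}\frac{d}{dh}\big(h^{1-\sigma}J''\big).
\]
Therefore $dW/dh$ has the sign of $L=p\,\frac{d}{dp}\log(h^{1-\sigma}J'')$. By \eqref{J2},
\[
L=\frac32-\sigma-(\sigma-1)\frac{\delta p}{1+\delta+\delta p}-v_1-\frac32\langle v\rangle,
\qquad v=\frac{p\omega}{1+p\omega}<v_1=\frac p{1+p}.
\]
Here $\langle\cdot\rangle$ is the mean with respect to the probability measure proportional to the integrand of $\Lambda$.

If $c=\frac13$, then $\sigma=\frac32$ and $L<0$, so $W<0$. Now let $c>\frac13$. Then $L(0^+)>0$, and $L<0$ for $p\ge1$. For $p<1$ we have $v_1<\frac12$, and hence
\[
p\frac{d}{dp}\langle v\rangle=\langle v(1-v)\rangle-\frac32\big(\langle v^2\rangle-\langle v\rangle^2\big)
\ge\langle v\rangle\Big(1-\frac52v_1\Big)\ge-\frac{v_1}4 .
\]
It follows that $-p\,dL/dp\ge v_1(1-v_1)-\frac38v_1>0$. So $L$ changes sign exactly once. Thus $W$ first increases from $0$ and afterwards has negative derivative. This proves (iii).

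For (iv), note that $W/h^2\ge J''-3J'/h$. Let $c\to\frac12$, with $p$ in a compact interval. Then $h\ge p^\delta/\delta\to\infty$. By \eqref{J1} and $e_1\ge\frac34(1-s)$, $J'$ stays bounded. By \eqref{J2} and $e_0\le\log(1/s)$, $J''$ stays above a positive constant.
\end{proof}

Three zeros of $g$ now determine all the limit cycles.

\begin{proposition}\label{P6}
Suppose that, for some $(c,b_1,m_1)$ with $\frac13<c<\frac12$, the function $g$ has three zeros $0<p_1<p_2<p_3$. Then $b_1,m_1>0$, and $g$ has exactly one zero $p_4<p_*$. For all nearby parameters and all sufficiently small $\varepsilon,\eta>0$, system \eqref{S} has exactly four limit cycles. They are hyperbolic, and are in turn stable, unstable, stable and unstable. They pass through points that tend to $(p_i,0)$, $i=1,\dots,4$, as the parameters tend to the given ones and $(\varepsilon,\eta)\to0$.
\end{proposition}

\begin{proof}
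By Lemma~\ref{L5}(iii) and Rolle's theorem, the three zeros are simple and there are no other positive zeros. Moreover $g_{ZZ}>0$ up to the first zero of $g_Z$, which lies between $p_1$ and $p_2$. So $g$ decreases up to that point, and $\beta=g(0^+)>0$. Since $G$ increases, $\mu>0$. By Lemma~\ref{L5}(i), $g$ has exactly one zero $p_4<p_*$, and it is simple. The signs of $dg/dp$ at $p_1,\dots,p_4$ are $-,+,-,+$.

By \eqref{g}, we obtain four hyperbolic cycles with the stated stability. On any fixed interval $[p_-,p_+]\subset(0,\infty)$ there are no further zeros of $\Delta$ when $\varepsilon,\eta$ are small. Lemma~\ref{L3} excludes $0<p\le p_-$, uniformly in $\varepsilon$. It remains to exclude large cycles, also uniformly in $\varepsilon$.

Let $\Gamma$ be a periodic orbit through $(\eta+p,0)$ with $p>p_+$. By \eqref{per},
\[
\oint_\Gamma(\alpha\xi+b\sqrt\eta+2c\lambda)\,dt\le C_1\varepsilon,
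\]
where $C_1$ does not depend on $p_+$. The lower arc of $\Gamma$ lies in $x>0$ and outside the forward half-orbit from $(\eta+p_+,0)$. So it reaches the axis through the strip
\[
-\sqrt\eta\le y\le0,\qquad 0<x<U(y)\big(\sigma(cy^2+\eta)\big)^\sigma,
\]
where $U$ belongs to that half-orbit. In this strip, \eqref{ydot} and \eqref{Ub} give, for small $\eta$,
\[
0<\dot y\le3\eta,\qquad x\le4C_0\big(\phi(p_+,\varepsilon)+m\big)\eta^\sigma .
\]
Hence $\Gamma$ spends time at least $1/(3\sqrt\eta)$ there. By \eqref{f},
\[
\oint_\Gamma f\,dt\le\varepsilon\Big(C_1-\frac{m_1}{12\,C_0\big(\phi(p_+,\varepsilon)+\varepsilon m_1\big)}\Big).
\]
This is negative if $p_+>p_3$ is fixed large enough and $\varepsilon$ is small.

So every such $\Gamma$ is hyperbolic and stable, as is the cycle near $p_3$. By \eqref{rot}, the return map is defined on the whole segment of the axis between these two cycles. It fixes both endpoints and has derivative less than $1$ at every fixed point. This is impossible. Thus $x>0$ contains exactly three periodic orbits, and (Q) completes the count.
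\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $Z_i=Z(p_i)$, and let $d(c)$ be the second divided difference of $G$ at $Z_1,Z_2,Z_3$. It is continuous on $[\frac13,\frac12)$. By Lemma~\ref{L5}(iii) and (iv), there are $\frac13<c_1<c_2<\frac12$ with $d(c_1)<0<d(c_2)$.

For each $c\in[c_1,c_2]$, the equations $g(p_1)=g(p_2)=0$ form a nonsingular linear system in $(b_1,m_1)$. At its solution,
\[
g(p_3)=d(c)(Z_3-Z_1)(Z_3-Z_2).
\]
By the implicit function theorem, for small $\varepsilon,\eta$ the equations $\Delta(p_1)=\Delta(p_2)=0$ have a nearby solution $(b_1,m_1)$ that is continuous in $(c,\varepsilon,\eta)$, $c\in[c_1,c_2]$. Along it, $\Delta(p_3)$ has opposite signs at $c_1$ and $c_2$, so it vanishes for some $c$. The resulting system has periodic orbits through the three prescribed points.

As $(\varepsilon,\eta)\to0$, these parameters approach the compact set of those $(c,b_1,m_1)$, $c\in[c_1,c_2]$, for which $g$ vanishes at $p_1,p_2,p_3$. Finitely many of the neighborhoods given by Proposition~\ref{P6} cover this set. This yields $a_*$, $\varepsilon_0$ and $\mathcal K$. It also yields $I$, since $-p_4>-p_*>4$.
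\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The system is \eqref{YH} with the parameters \eqref{par}, where $a_1=-\ell^4$, $c=\frac25$, $b_1=\frac1{25}$ and $m_1=\frac3{32}$. Here $p_*=-6$.

Substitute $x=pv^5$ in $J$. Let $\omega=(1-v^6)/(6(1-v))\in[\frac16,1]$, and let $\langle\cdot\rangle$ now be the mean with respect to $\frac{105}{16}v^2\sqrt{1-v}\,dv$ on $[0,1]$. Then $g=\frac{16\sqrt{10}}{105}\big(\hat G+\sgn(p)\hat\beta-\hat\mu\hat Z\big)$, where
\[
\hat G=\frac{\sqrt{|p|}\,\big\langle\sqrt{|1+p\omega|}\big\rangle}{|1+p/6|},\qquad
\hat Z=|p|^{1/4}\,|1+p/6|^{5/4},
\]
\[
\hat\beta=\frac{21\pi}{320}\in(0.206,\,0.207),\qquad
\hat\mu=\frac{63\sqrt{2\pi}\;\Gamma(7/4)}{128\;\Gamma(9/4)}\in(1,\,1.002).
\]
With ${\rm B}$ denoting Euler's beta function,
\[
\langle\omega\rangle=\frac{35}{32}\Big({\rm B}(3,\tfrac12)-{\rm B}(9,\tfrac12)\Big)<0.52,\qquad
\langle\sqrt\omega\rangle=\frac{35\pi}{64\sqrt6}>0.7 .
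\]
Jensen's inequality, together with $|p|\omega-1\ge(|p|-6)\omega$ for $p<-6$, gives
\begin{align*}
\sqrt{1+0.49p}&\le\big\langle\sqrt{1+p\omega}\big\rangle\le\sqrt{1+0.52p}&&(p>0),\\
0.7\sqrt{|p|-6}&\le\big\langle\sqrt{|p|\omega-1}\big\rangle\le\sqrt{0.52|p|-1}&&(p<-6).
\end{align*}
These bounds determine the following signs.
\[
\begin{array}{c|cccc|cc}
p&1/256&1/16&1&3&-16&-20\\ \hline
\hat G&>0.062&<0.255&>1.046&<1.848&>5.3&<5.9\\
\hat Z&<0.251&>0.5&<1.213&>2.184&<3.8&>6\\
g&+&-&+&-&+&-
\end{array}
\]
Proposition~\ref{P6} now applies, and $X=-p$ gives the stated intervals.
\end{proof}

\section{Conclusion}

We have obtained four limit cycles in quadratic systems from the homoclinic loops of a single nilpotent point. In near-integrable systems, the three nested cycles can be placed through arbitrary points of the negative $X$-axis, the fourth stays at a bounded distance, and there are no others. When the perturbation is not small, all four cycles can be as strongly hyperbolic as one wishes. So neither small size nor slow convergence is forced by the presence of four limit cycles.

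The thresholds $a_*$, $\ell_0$ and $\varepsilon_0$ have not been estimated. The cycles are of normal size in the coordinates $(x,y)$, but each of them also passes close to the focus $O$. The position of the fourth cycle is determined by the construction rather than prescribed.

\end{document}
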